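\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\Vlin}{V_{\mathrm{lin}}}
\newcommand{\Veff}{V_{\mathrm{eff}}}
\newcommand{\feff}{\phi_{\mathrm{eff}}}
\newcommand{\loo}{\widehat{\tau}^{\mathrm{LOO}}}
\newcommand{\sg}{\widehat{\tau}^{\mathrm{SG}}}
\newcommand{\blk}{\widehat{\tau}^{\mathrm{BLK}}}

\begin{document}

\begin{center}
{\Large Covariate-adjusted win statistics with many covariates:\\[3pt]
finite-sample guarantees and minimax optimality}
\end{center}
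\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{Abstract}
\noindent
Win statistics summarize an ordinal outcome in a randomized trial by comparing treated and control patients in pairs. The existing theory of covariate adjustment for these statistics lets the sample size $n$ grow while the number $p$ of covariates stays fixed. We construct a closed-form estimator that is exactly unbiased and whose variance exceeds that of the best linear adjustment by at most a constant times $(p+1)/n^2$. The bound holds for every $n$ and $p$ and for every finite population, with no assumption on the covariates or on their relation to the outcome. A lower bound over all estimators shows that the order $p/n^2$ is optimal for $1\ll p\le n$, so the full efficiency gain is uniformly attainable if and only if $p=o(n)$. Under 1:1 randomization the constant is also optimal: for the finite-population win difference, the minimax excess mean squared error is $\{8+o(1)\}p/n^2$ when $1\ll p\ll n$. By contrast, overlap weighting can fail once $p$ is of order $n^{1/2}$. We also give a version that is asymptotically no worse than the unadjusted estimator in any dimension, and confidence intervals that need no condition on the covariates beyond a nondegenerate efficiency bound.

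\section{Introduction}

Many clinical trials record the status of each patient on an ordered scale. The win ratio \citep{Pocock2012} and the win difference \citep{Buyse2010} express the treatment effect on such a scale through the chance that a treated patient fares better, or worse, than a control patient. They require neither numerical scores for the categories nor a proportional odds model. Trials also record baseline covariates, and these can be numerous once study sites, interactions and nonlinear terms are counted. It is therefore useful to know how many covariates a win analysis can adjust for, and what each one costs.

The starting point of this article is Theorem 1 of \citet{Cao2025}, which builds on \citet{Mao2018} and \citet{Zeng2021}. It states that weighting by a fitted logistic propensity score removes from the influence function of a win statistic its projection on the scores of that model. The resulting asymptotic variance, which we call $\Vlin$, is no larger than the unadjusted one. Related guarantees have since been obtained for calibration under covariate-adaptive randomization \citep{Lou2026}, for finite populations \citep{ChenLi2026} and for time-restricted hierarchical endpoints \citep{Zhang2026}. To our knowledge, all efficiency guarantees for win statistics are asymptotic with $p$ fixed.

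More is known for the average treatment effect. \citet{LeiDing2021} studied regression adjustment with growing $p$. \citet{Lu2025}, \citet{Zhao2024} and \citet{Gu2025} obtained first-order efficiency for $p=o(n)$ under various regularity conditions. \citet{Abadie2025} derived the exact variance of a leave-one-out ridge estimator, in which the residuals are inflated at points of high leverage. \citet{Mou2022} proved finite-sample upper bounds under tail conditions on the regression class, together with lower bounds up to constant factors. \citet{Sudijono2026} found the minimax risk to second order when there are no covariates. We are not aware of a sharp minimax constant for the cost of covariate adjustment over arbitrary covariates, even for the average treatment effect.

We make three contributions. First, we construct an exactly unbiased estimator $\loo$ of any bounded pairwise comparison estimand such that
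\[
 n\var(\loo)\le \Vlin+\frac{2\kappa(p+1)+C\sqrt{p+1}}{n},\qquad
 \kappa=\frac{1-\pi}{\pi^2}+\frac{\pi}{(1-\pi)^2},
\]
where $\pi$ is the allocation probability and $C$ depends only on $\pi$. The covariates may be heavy-tailed, collinear or more numerous than the patients. We derive this inequality from a stronger one that holds in every finite population. Second, we prove a matching lower bound. It shows that $p=o(n)$ is exactly the range in which $\Vlin$ is uniformly attainable, and that the constant $2\kappa=8$ is optimal for finite populations under 1:1 randomization. Third, we protect the estimator against efficiency loss when $p$ is comparable to $n$, and we construct confidence intervals with a uniform coverage bound.

The construction combines known ideas. Leaving out a patient to obtain unbiasedness is due to \citet{Aronow2013} and \citet{Wu2018}, and the hat matrix with its diagonal removed is used by \citet{Zhao2024}. Regressing a patient's average pairwise score on covariates is the basis of \citet{ChenLi2026}. The leverage shrinkage, and the elementary inequality that exploits it, come from the prediction method of \citet{Forster2002}. That method was studied further by \citet{Mourtada2022} and applied to counterfactual regression by \citet{Yang2023}. What is new is that this shrinkage controls the entire randomization variance of a pairwise estimator, including the dependence among the leave-one-out predictions, and does so with the optimal constant under 1:1 randomization.

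Section \ref{sec:setup} defines the estimands and benchmark variances and shows how overlap weighting can miss them. Section \ref{sec:loo} contains the estimator and the upper and lower bounds. Section \ref{sec:inf} treats safeguarding and interval estimation, and Section \ref{sec:disc} discusses what remains open. Appendices A--E contain the proofs.

\section{Win estimands and benchmark variances}\label{sec:setup}

\subsection{Notation and estimands}

A trial has $n\ge3$ patients. Patient $i$ has covariates $X_i\in\mathbb{R}^p$ and potential outcomes $Y_i(1),Y_i(0)$, and we call $\mF=\{X_i,Y_i(1),Y_i(0)\}_{i=1}^n$ the finite population. The assignments $Z_i$ are independent Bernoulli$(\pi)$ variables, independent of $\mF$, with $\pi\in(0,1)$ known and fixed. We observe $\mO_i=(Y_i,Z_i,X_i)$, where $Y_i=Y_i(Z_i)$. Write
\[
 \xi_i=Z_i-\pi,\qquad v=\pi(1-\pi),\qquad x_i=(1,X_i^\top)^\top .
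\]
The letter $C$, and the constants implied by $O(\cdot)$ in Appendices B, D and E, depend only on $\pi$. We use $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm and $\|\cdot\|_F$ for the Frobenius norm.

Let $g$ be a contrast function with $|g|\le1$, and put $G_{jk}=g\{Y_j(1),Y_k(0)\}$ for $j\ne k$. The finite-population estimand is
\[
 \tau_n=\frac1{n(n-1)}\sum_{j\ne k}G_{jk}.
\]
In the superpopulation framework of \citet{Cao2025}, the patients are independent draws from a law $P$ and the estimand is $\tau=\E(G_{12})$. For an ordinal outcome with $L$ categories, the choices $g(y,y')=\I(y>y')$, $\I(y<y')$ and $\operatorname{sign}(y-y')$ give the win probability $\tau^{+}$, the loss probability $\tau^{-}$ and the win difference (WD). The win ratio (WR) is $\tau^{+}/\tau^{-}$. Our upper bounds use only that $g$ is bounded, so they also cover uncensored prioritized endpoints and the average effect on a bounded outcome.

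\subsection{Variance of the best linear adjustment}

Let $\Gamma_{jk}=Z_j(1-Z_k)g(Y_j,Y_k)/v$. The statistic $U=\{n(n-1)\}^{-1}\sum_{j\ne k}\Gamma_{jk}$ is unbiased, and so is $U-n^{-1}\sum_i\xi_if(X_i)$ for any fixed integrable $f$.

In the superpopulation, define $a(y)=\E g\{y,Y(0)\}$ and $b(y)=\E g\{Y(1),y\}$. We abbreviate $a\{Y(1)\}$ and $b\{Y(0)\}$ to $a$ and $b$, and set $\mu^*=a/\pi-b/(1-\pi)$. The influence function of $U$ is
\[
 \chi=\frac{Za}{\pi}+\frac{(1-Z)b}{1-\pi}-2\tau=a+b-2\tau+\xi\mu^* .
\]
The estimator adjusted by $f$ therefore has asymptotic variance
\begin{equation}\label{eq:Vf}
 V(f)=\E\{\chi-\xi f(X)\}^2=\var(a+b)+v\,\E\{\mu^*-f(X)\}^2\in[0,\infty].
\end{equation}
Let $V_0\ge\Vlin\ge\Veff$ be the infima of $V(f)$ over constant, affine and all measurable $f$. Then $V_0=\var(a)/\pi+\var(b)/(1-\pi)$ is the asymptotic variance of the usual unadjusted estimator. The scores of a logistic propensity model with an intercept span the functions $\xi x^\top\beta$, so $\Vlin$ is the variance in Theorem 1(b) of \citet{Cao2025}. Finally, $\Veff$ is the semiparametric efficiency bound. It is the variance of
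\begin{equation}\label{eq:eff}
 \feff=\chi-\xi\,\E(\mu^*\mid X)
 =\frac{Z(a-\bar a)}{\pi}+\frac{(1-Z)(b-\bar b)}{1-\pi}+\bar a+\bar b-2\tau,
\end{equation}
where $\bar a=\E(a\mid X)$ and $\bar b=\E(b\mid X)$.

In a finite population, define
\[
 a_j=\frac1{n-1}\sum_{k\ne j}G_{jk},\qquad b_j=\frac1{n-1}\sum_{k\ne j}G_{kj},\qquad
 \mu_j=\frac{a_j}{\pi}-\frac{b_j}{1-\pi}.
\]
Let $H$ be the orthogonal projection on the column space of the matrix with rows $x_i^\top$. Its diagonal entries $h_i$ are the leverages, and its rank is $d=\sum_ih_i\le\min(p+1,n)$. For fixed $\beta$, the estimator $U-n^{-1}\sum_i\xi_ix_i^\top\beta$ has randomization variance $vn^{-2}\sum_i(\mu_i-x_i^\top\beta)^2+O(n^{-2})$. The best linear adjustment, which needs both potential outcomes of every patient, thus has normalized leading variance
\[
 V_n=\frac vn\,|(I-H)\mu|^2 .
\]
This is the counterpart of the optimal variance of \citet{ChenLi2026}. We write $V_n^0$ for its value when the intercept is the only regressor.

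\subsection{Limits of overlap weighting}

The overlap weighting (OW) estimator of \citet{Cao2025} averages $g(Y_i,Y_j)$ over treated $i$ and control $j$ with weights $\{1-\widehat e(X_i)\}\widehat e(X_j)$, where $\widehat e$ is the fitted logistic propensity score. The following example shows why a different estimator is needed.

\begin{proposition}[Failure of overlap weighting]\label{prop:ow}
Let half of the population form a reference group and let the rest be spread evenly over $p$ cells, with $X$ the vector of cell indicators. Let $Y(0)=1$ for all patients, $Y(1)=1$ in the reference group and $Y(1)=2$ elsewhere. For the WD, $\tau=1/2$, $\Vlin=1/4$ and $V_0=1/(4\pi)$. If $1\le p=o(n/\log n)$, then
\[
 \sqrt n\,(\widehat\tau^{\mathrm{OW}}-\tau)=T_n-\{1+o_P(1)\}\frac{p}{2\sqrt n},
 \qquad T_n\stackrel{d}{\longrightarrow}N\Bigl(0,\frac{1-3v}{4v}\Bigr).
\]
\end{proposition}

The proof is in Appendix A. In this example OW is not root-$n$ consistent when $p\gg n^{1/2}$, even under 1:1 randomization.

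\begin{remark}
The limiting variance above exceeds $\Vlin$ when $\pi\ne1/2$ and exceeds $V_0$ when $\pi>2/3$, already for $p=1$. Theorem 1(b) and Remark 2 of \citet{Cao2025} therefore do not hold for OW under unequal allocation. The effect is the one found by \citet{Freedman2008} for the analysis of covariance. The example does not concern their inverse probability weighting estimator.
\end{remark}

\section{Covariate-adjusted win statistics via leave-one-out regression}\label{sec:loo}

\subsection{Formulating the estimator}

We predict $\mu_i$ without using the assignment or the outcome of patient $i$. Define
\[
 w_{jk}=\frac{\Gamma_{jk}}{\pi}-\frac{\Gamma_{kj}}{1-\pi},\qquad
 \widehat W_j=\frac1{n-1}\sum_{k\ne j}w_{jk},\qquad
 \widehat W_j^{(-i)}=\widehat W_j-\frac{w_{ji}}{n-1}\quad(i\ne j).
\]
The score $\widehat W_j$ is unbiased for $\mu_j$, and $\widehat W_j^{(-i)}$ does not involve patient $i$. For an $n\times n$ matrix $A$ that has zero diagonal and depends only on the covariates, put
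\begin{equation}\label{eq:class}
 \widehat\tau_A=U-\frac1n\sum_{i=1}^n\xi_i\widehat f_i,\qquad
 \widehat f_i=\sum_{j\ne i}A_{ij}\widehat W_j^{(-i)} .
\end{equation}
With $D=\operatorname{diag}(h_1,\dots,h_n)$, our estimator is
\begin{equation}\label{eq:loo}
 \loo=\widehat\tau_S,\qquad S=(I-D)(H-D).
\end{equation}
When $h_i<1$, the resulting $\widehat f_i$ is the leave-one-out least squares prediction multiplied by $(1-h_i)^2$, which is the Forster--Warmuth shrinkage. When $h_i=1$ it is zero. The estimator has no tuning parameter and no random splitting. It is linear in $g$ and invariant to invertible affine transformations of the covariates.

\subsection{Finite-sample analysis}

\begin{theorem}[Finite-sample efficiency of the leave-one-out estimator]\label{thm:upper}
Let $n\ge3$, $p\ge0$ and $|g|\le1$.

(a) For every finite population, $\E(\loo\mid\mF)=\tau_n$ and
\[
 n\var(\loo\mid\mF)\le V_n+\frac\kappa n\sum_{i=1}^nh_i(2-h_i)+\frac{C\sqrt d}{n}
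 \le V_n+\frac{2\kappa d+C\sqrt d}{n}.
\]

(b) For every law $P$, we have $\E(\loo)=\tau$ and, with $\bar d=\min(p+1,n)$,
\[
 \Veff\le n\var(\loo)\le\Vlin+\frac{2\kappa\bar d+C\sqrt{\bar d}}{n}.
\]

(c) Fix any $P$. In forming $H$, replace $X$ by the cell indicators of a Borel partition $\mathcal A_n$ of $\mathbb{R}^p$ with $o(n)$ cells, where the partitions are nested and together generate the Borel sets. Then
\[
 \sqrt n\,(\loo-\tau)-n^{-1/2}\sum_{i=1}^n\feff(\mO_i)\longrightarrow0\quad\text{in mean square.}
\]
\end{theorem}

The proof is in Appendix B. Part (b) turns the variance guarantee of \citet{Cao2025} into a finite-sample inequality. It extends that guarantee from fixed $p$ to all $p=o(n)$, for every allocation ratio and uniformly over all distributions. Part (c) reaches the efficiency bound without the correctly specified outcome model assumed in their Theorem 2(b). Efficient estimation through flexible regression is not itself new \citep[see, for example,][]{Zhang2019}; here it is a by-product of part (b).

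\subsection{Minimax optimality}

To measure the cost of not knowing the best linear adjustment, define
\begin{align*}
 R^{\mathrm{fp}}(n,p)&=\inf_T\sup_{\mF}\bigl[n\E\{(T-\tau_n)^2\mid\mF\}-V_n\bigr],\\
 R^{\mathrm{sp}}(n,p)&=\inf_T\sup_{P}\bigl[n\E(T-\tau)^2-\Vlin\bigr].
\end{align*}
The infima are over all estimators $T$, biased or not. The suprema are over all finite populations, or all laws, with $p$ covariates. Both quantities are nonnegative, because constant outcomes give $V_n=\Vlin=0$.

\begin{theorem}[Minimax cost of covariate adjustment]\label{thm:lower}
Consider the WD for an ordinal outcome with $L\ge3$ categories.

(a) Let $R$ be either $R^{\mathrm{fp}}$ or $R^{\mathrm{sp}}$. As $\min(p,n)\to\infty$,
\[
 \Bigl\{\frac1{16v}-o(1)\Bigr\}\frac{\min(p,n)}n\le R(n,p)\le\{2\kappa+o(1)\}\frac{\min(p,n)}n .
\]
Consequently, $R(n,p_n)\to0$ if and only if $p_n=o(n)$.

(b) If $p\to\infty$ and $p/n\to0$, then
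\[
 \frac2v-o(1)\le\frac np\,R^{\mathrm{fp}}(n,p)\le2\kappa+o(1),\qquad
 \frac1v-o(1)\le\frac np\,R^{\mathrm{sp}}(n,p)\le2\kappa+o(1).
\]
In particular, under 1:1 randomization,
\[
 R^{\mathrm{fp}}(n,p)=\{8+o(1)\}\frac pn ,
\]
and $\loo$ attains this value.
\end{theorem}

The proof is in Appendix C. It uses a population with many small cells, a device that goes back to \citet{Robins1997}. At $\pi=1/2$ the constant 8 has two equal parts. One is the information lost in estimating a separate mean for each cell. The other arises because the benchmark $V_n$ is fitted to the realized potential outcomes and so absorbs some of their noise.

\section{Safeguarded estimation and inference}\label{sec:inf}

\subsection{Efficiency guarantee in every dimension}

When $p$ is comparable to $n$, Theorem \ref{thm:upper} allows $\loo$ to be less precise than the unadjusted estimator. This can be prevented by estimating how much adjustment to apply. Let $S^0$ be the matrix in \eqref{eq:loo} for the intercept-only model. For $\lambda\in[0,1]$, put $A^\lambda=\lambda S+(1-\lambda)S^0$ and
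\[
 \widehat Q(\lambda)=\frac vn\Bigl\{|\widehat W-A^\lambda\widehat W|^2
 +v\sum_{i\ne j}A^\lambda_{ij}A^\lambda_{ji}\widehat\delta_i\widehat\delta_j\Bigr\},
 \qquad \widehat\delta_i=\xi_i\widehat W_i/v .
\]
Let $\widehat\lambda$ be the smallest minimizer of this quadratic on $[0,1]$. The safeguarded estimator is $\sg=\widehat\tau_{A^{\widehat\lambda}}$.

\begin{theorem}[No asymptotic loss in any dimension]\label{thm:safe}
For all $n\ge3$ and $p\ge0$, and for every $\mF$ and $P$,
\begin{align*}
 n\E\{(\sg-\tau_n)^2\mid\mF\}&\le\min(V_n^0,\;V_n+2\kappa d/n)+Cn^{-1/4},\\
 n\E(\sg-\tau)^2&\le\min(V_0,\;\Vlin+2\kappa\bar d/n)+Cn^{-1/4}.
\end{align*}
\end{theorem}

The proof is in Appendix D. Using $\loo$ when $p\le n^{4/5}$ and $\sg$ otherwise gives a single procedure that attains the upper bounds of Theorem \ref{thm:lower}. Its normalized mean squared error is at most $V_0+Cn^{-1/5}$, whatever the number of covariates. Unlike $\loo$, the estimator $\sg$ need not be exactly unbiased.

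\subsection{Variance and interval estimation}

With arbitrary covariates, a single patient can have a large influence on $\loo$, and we do not claim that it is always asymptotically normal. We obtain uniform inference by the familiar device of independent blocks \citep{Ibragimov2010}. Divide the patients, in a way fixed in advance, into $K\ge2$ blocks of size $m=\lfloor n/K\rfloor\ge3$, leaving out any remainder. Let $\widehat\tau_{(k)}$ be the estimator \eqref{eq:loo} computed within block $k$, and put
\[
 \blk=\frac1K\sum_{k=1}^K\widehat\tau_{(k)},\qquad
 \widehat s^{\,2}=\frac1{K^2}\sum_{k=1}^K(\widehat\tau_{(k)}-\blk)^2 .
\]

\begin{theorem}[Uniformly valid inference]\label{thm:ci}
For every $p$ and every $P$ with $\Veff>0$, the estimator $\blk$ is unbiased for $\tau$, and
\[
 n\var(\blk)\le\Vlin+\frac{C(p+1)}m,\qquad
 \sup_z\Bigl|\mathbb{P}\Bigl(\frac{\blk-\tau}{\widehat s}\le z\Bigr)-\Phi(z)\Bigr|
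 \le\frac{C}{\Veff^{3/2}\sqrt K},
\]
where $\Phi$ is the standard normal distribution function.
\end{theorem}

The proof is in Appendix E. If $p=o(n)$ and $\Veff$ is bounded away from zero, the choice $K=\lfloor\{n/(p+1)\}^{1/2}\rfloor$ gives Wald intervals with asymptotically exact coverage and normalized variance at most $\Vlin+o(1)$. Valid inference with the full efficiency gain is thus available throughout the range identified in Theorem \ref{thm:lower}.

\begin{remark}
Suppose that $\tau^+$ and $\tau^-$ are bounded away from zero, and estimate the WR by the ratio of the two adjusted estimators. Both $\loo$ and $\blk$ are linear in $g$. Hence the error of the estimated log WR equals, up to $O_P(n^{-1})$, the corresponding estimator for the bounded contrast $\I(y>y')/\tau^+-\I(y<y')/\tau^-$, whose estimand is zero. Theorems \ref{thm:upper} and \ref{thm:ci} apply to this contrast after rescaling, and so give the same first-order conclusions for the WR.
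\end{remark}

\section{Discussion}\label{sec:disc}

We have determined how many covariates a win analysis can use. The variance of the best linear adjustment is uniformly attainable exactly when $p=o(n)$, and no condition on the covariates is needed to attain it. For the finite-population win difference under 1:1 randomization, each covariate costs asymptotically $8/n^2$ in worst-case mean squared error, and no estimator can pay less.

Some questions remain open. We have identified the exact constant only for finite populations with $\pi=1/2$ and $1\ll p\ll n$. For the superpopulation estimand at $\pi=1/2$ it lies between 4 and 8. Under unequal allocation, or with $p$ proportional to $n$, our bounds agree in order but not in the constant. The intervals of Theorem \ref{thm:ci} are first-order efficient but do not retain the optimal second-order term, and we have not studied their small-sample behavior numerically. Finally, our proofs use independent assignments and fully observed outcomes. Complete or covariate-adaptive randomization and censored endpoints would need further work.

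\appendix

\section{Proof of Proposition \ref{prop:ow}}

Here $a$ is the indicator of lying outside the reference group and $b=1/2$, which gives the stated values of $\tau$, $\Vlin$ and $V_0$. Label the reference group as cell $0$. Let $n_k$ be the size of cell $k$ and $s_k$ the sum of the $\xi_i$ in it. The probability that some cell lacks one of the arms is at most $2(p+1)\{1-v/(2p)\}^n\to0$. Outside this event the logistic model is saturated and fits $\widehat e_k=\pi+s_k/n_k$. The treated patients in cell $k$ then have total weight
\[
 \omega_k=n_k\widehat e_k(1-\widehat e_k)=vn_k+(1-2\pi)s_k-s_k^2/n_k ,
\]
and $\widehat\tau^{\mathrm{OW}}=\sum_{k\ge1}\omega_k/\sum_{k\ge0}\omega_k$. Given cell labels that leave no cell empty, the variables $s_k^2/n_k$ are independent with mean $v$ and variance at most $C$. Put $\epsilon_i=-1$ in the reference group and $\epsilon_i=1$ elsewhere. Then $\sum_{k\ge0}\omega_k/v=n\{1+o_P(1)\}$ and
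\[
 \frac1v\Bigl(\sum_{k\ge1}\omega_k-\omega_0\Bigr)
 =\sum_{i=1}^n\epsilon_i\Bigl(1+\frac{1-2\pi}{v}\,\xi_i\Bigr)-p+O_P(\sqrt p).
\]
The summands are independent and identically distributed, with mean zero and variance $1+(1-2\pi)^2/v=(1-3v)/v$. Since
\[
 \widehat\tau^{\mathrm{OW}}-\frac12=\frac{\sum_{k\ge1}\omega_k-\omega_0}{2\sum_{k\ge0}\omega_k},
\]
the central limit theorem completes the proof. \qed

\section{Proof of Theorem \ref{thm:upper}}

Define $\delta_j=a_j/\pi^2+b_j/(1-\pi)^2$ and
\[
 W_j=\mu_j+\xi_j\delta_j=\frac{Z_ja_j}{\pi^2}-\frac{(1-Z_j)b_j}{(1-\pi)^2}.
\]
Because $|a_j|,|b_j|\le1$,
\begin{equation}\label{eq:kappa}
 v(\mu_j^2+v\delta_j^2)=v\,\E(W_j^2\mid\mF)=v\Bigl\{\frac{a_j^2}{\pi^3}+\frac{b_j^2}{(1-\pi)^3}\Bigr\}\le\kappa .
\end{equation}

\begin{lemma}\label{lem:var}
Let $A$ be as in \eqref{eq:class}, with $\|A\|\le1$. Given $\mF$, the error $\widehat\tau_A-\tau_n$ is a multilinear polynomial of degree at most three in $\xi_1,\dots,\xi_n$ with no constant term, and
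\[
 n^2\var(\widehat\tau_A\mid\mF)=v|\mu-A\mu|^2
 +v^2\sum_{i\ne j}\bigl(A_{ij}^2\delta_j^2+A_{ij}A_{ji}\delta_i\delta_j\bigr)+O(1+\|A\|_F).
\]
\end{lemma}

\begin{proof}
All expectations in this proof are conditional on $\mF$. We have
\[
 \Gamma_{jk}=\Bigl(1+\frac{\xi_j}\pi\Bigr)\Bigl(1-\frac{\xi_k}{1-\pi}\Bigr)G_{jk}.
\]
It follows that
\begin{gather*}
 n(U-\tau_n)=\sum_i\xi_i\mu_i-\frac1{(n-1)v}\sum_{i\ne j}\xi_i\xi_jG_{ij},\\
 w_{jk}=c^{00}_{jk}+\xi_jc^{10}_{jk}+\xi_kc^{01}_{jk}+\xi_j\xi_kc^{11}_{jk}.
\end{gather*}
All four coefficients are bounded by $C$, and we set them to zero when $j=k$. The first two are
\[
 c^{00}_{jk}=\frac{G_{jk}}\pi-\frac{G_{kj}}{1-\pi},\qquad
 c^{10}_{jk}=\frac{G_{jk}}{\pi^2}+\frac{G_{kj}}{(1-\pi)^2},
\]
and their averages over $k\ne j$ are $\mu_j$ and $\delta_j$. Substituting into \eqref{eq:class} gives $n(\widehat\tau_A-\tau_n)=P_1+P_2+P_3$, where
\begin{align*}
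 P_1&=\sum_i\xi_i\{(\mu-A\mu)_i+\varepsilon_i\},
 &\varepsilon_i&=\frac1{n-1}\sum_jA_{ij}c^{00}_{ji},\\
 P_2&=-\sum_{i\ne j}\xi_i\xi_j(A_{ij}\delta_j+B_{ij}),
 &B_{ij}&=\frac{G_{ij}/v-A_{ij}c^{10}_{ji}+(Ac^{01})_{ij}}{n-1},\\
 P_3&=-\frac1{n-1}\sum_{i,j,k\ \mathrm{distinct}}\xi_i\xi_j\xi_kA_{ij}c^{11}_{jk},
\end{align*}
and $B_{ii}=0$. These polynomials are homogeneous of different degrees, so they are centered and mutually orthogonal. We bound them in turn, using $\|A\|_F\le\sqrt n$.

By the Cauchy--Schwarz inequality, $|\varepsilon|\le C\|A\|_F/\sqrt n$. Also $|\mu-A\mu|\le C\sqrt n$. Hence $\E P_1^2=v|\mu-A\mu|^2+O(\|A\|_F)$.

For any matrix $N$ with zero diagonal,
\[
 \E\Bigl(\sum_{i\ne j}N_{ij}\xi_i\xi_j\Bigr)^2=v^2\sum_{i\ne j}(N_{ij}^2+N_{ij}N_{ji})\le2v^2\|N\|_F^2 .
\]
Since $\|Ac^{01}\|_F\le\|c^{01}\|_F\le Cn$, we have $\|B\|_F\le C$. The matrix $(A_{ij}\delta_j)$ has Frobenius norm at most $C\|A\|_F$. Thus $\E P_2^2$ equals the second term in the lemma up to $O(1+\|A\|_F)$.

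Finally, each monomial of $P_3$ arises from six ordered triples, so $\E P_3^2\le C\|A\|_F^2/n\le C$.
\end{proof}

\noindent\emph{Proof of part (a).}
Both $H$ and $D$ lie between $0$ and $I$ in the positive semidefinite order. Hence $\|H-D\|\le1$ and $\|S\|\le1$, so Lemma \ref{lem:var} applies and gives unbiasedness. From $H^2=H$,
\[
 \sum_iS_{ij}^2\le\sum_{i\ne j}H_{ij}^2=h_j(1-h_j),\qquad\|S\|_F^2\le d .
\]
Let $e=(I-H)\mu$. Then $(S\mu)_i=(1-h_i)\{(1-h_i)\mu_i-e_i\}$, and therefore
\[
 (\mu-S\mu)_i=(1-h_i)e_i+h_i(2-h_i)\mu_i .
\]
Because $(1-h_i)^2+h_i(2-h_i)=1$, the Cauchy--Schwarz inequality gives the bound of \citet{Forster2002},
\[
 (\mu-S\mu)_i^2\le e_i^2+h_i(2-h_i)\mu_i^2 .
\]
For the quadratic part, $2|S_{ij}S_{ji}\delta_i\delta_j|\le S_{ij}^2\delta_j^2+S_{ji}^2\delta_i^2$ yields
\[
 \sum_{i\ne j}\bigl(S_{ij}^2\delta_j^2+S_{ij}S_{ji}\delta_i\delta_j\bigr)
 \le2\sum_jh_j(1-h_j)\delta_j^2\le\sum_jh_j(2-h_j)\delta_j^2 .
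\]
The two parts carry the same leverage factor. Lemma \ref{lem:var} now gives
\[
 n^2\var(\loo\mid\mF)\le v|e|^2+\sum_ih_i(2-h_i)\,v(\mu_i^2+v\delta_i^2)+C\sqrt d ,
\]
and \eqref{eq:kappa} proves (a).

\medskip\noindent\emph{Proof of part (b).}
By (a), $\loo$ is unbiased and $\var(\loo)=\E\var(\loo\mid\mF)+\var(\tau_n)$. The estimand $\tau_n$ is a bounded U-statistic of order two, so Hoeffding's variance formula gives $n\var(\tau_n)\le\var(a+b)+C/n$. Given patient $i$, the variable $\mu_i$ is an average of $n-1$ independent bounded terms with mean $\mu_i^*$. Hence, for every $\beta$,
\[
 \E V_n\le v\,\E(\mu_1-x_1^\top\beta)^2\le v\,\E(\mu_1^*-x_1^\top\beta)^2+C/n .
\]
Taking the infimum over $\beta$ and using \eqref{eq:Vf} proves the upper bound.

For the lower bound, \eqref{eq:eff} implies $\E(\xi\feff\mid X)=0$, and hence $\E(\chi\feff)=\Veff$. Since $\E(U\mid\mO_k)-\tau=\chi(\mO_k)/n$, we obtain $\cov\{U,\sum_k\feff(\mO_k)\}=\Veff$.

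The adjustment adds nothing to this covariance. For $k\ne i$, we have $\E\{\xi_i\widehat f_i\feff(\mO_k)\}=0$ because $\xi_i$ is centered and independent of the other two factors. For $k=i$ the same expectation vanishes because $\widehat f_i$ depends on patient $i$ only through $X_i$. Consequently,
\begin{equation}\label{eq:pyth}
 \E\Bigl\{\sqrt n\,(\loo-\tau)-n^{-1/2}\sum_k\feff(\mO_k)\Bigr\}^2=n\var(\loo)-\Veff ,
\end{equation}
and the left side is nonnegative.

\medskip\noindent\emph{Proof of part (c).}
Identity \eqref{eq:pyth} remains true, with the original $\feff$, when $H$ is formed from functions of $X$. Apply the upper bound in (b) to the cell indicators. By \eqref{eq:Vf}, the right side of \eqref{eq:pyth} is at most
\[
 v\,\E\{\E(\mu^*\mid\mathcal A_n)-\E(\mu^*\mid X)\}^2+o(1).
\]
This tends to zero by the martingale convergence theorem. \qed

\section{Proof of Theorem \ref{thm:lower}}

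The upper bounds follow from Theorem \ref{thm:upper}. For the lower bounds, we bound each supremum by an average over a prior. Fix an integer $M\ge1$ and a number $\alpha>0$. Let $r\le p$ satisfy $N=Mr\le n$. In Steps 1--4, asymptotic notation refers to $r\to\infty$ with $M,\alpha,\pi$ fixed, and is uniform in $n\ge N$ and in the estimator.

\medskip\noindent\emph{Step 1: the prior.}
Code three of the categories as $-1<0<1$. Each patient belongs to one of $r$ cells or to a reference group, and $X$ consists of the $r$ cell indicators, padded with zeros. In the finite-population problem, each cell has exactly $M$ patients. In the superpopulation problem, each patient falls independently into each cell with probability $M/n$. Reference patients have $Y(1)=Y(0)=0$.

Draw $u_1,\dots,u_r$ independently with $(1+u_k)/2\sim\mathrm{Beta}(\alpha/2,\alpha/2)$, and put
\[
 \sigma^2=\E(1-u_k^2)=\alpha/(\alpha+1).
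\]
Let $\ell=r^{-1/4}$, and take $r$ so large that $\ell\le1/4$. Independently draw $t\in[0,\ell]$ with $t/\ell\sim\mathrm{Beta}(3,3)$. The prior density of $t$ vanishes at both endpoints and has Fisher information $40/\ell^2=o(r)$.

A patient $i$ in cell $k$ receives an independent uniform variable $\zeta_i$ on $[-1,1]$. For $z=0,1$, set
\[
 Y_i(z)=\begin{cases}1,&\zeta_i\le u_k+t(z-\pi)(1-u_k^2),\\-1,&\text{otherwise.}\end{cases}
\]
Thus $Y_i(1)\ge Y_i(0)$, and the mean of $Y_i(z)$ given $(t,u_k)$ is the threshold displayed above.

\medskip\noindent\emph{Step 2: information about $t$.}
Given the assignments and $u_k=u$, a cell with $m$ patients has likelihood
\[
 \prod_{i=1}^m\frac{1+Y_iu}{2}\,\{1+t\xi_i(Y_i-u)\}.
\]
Let $J_m(t)$ be the Fisher information of this cell after $u$ is integrated out. It is continuous in $t$, because the sample space is finite and the probabilities are positive polynomials in $t$. Given $u$, each patient's score is bounded by $4$. Since integrating out $u$ cannot increase information, $J_m(t)\le16m$.

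At $t=0$, the score of the cell is $\sum_i\xi_i(Y_i-\widehat u)$, where
\[
 \widehat u=\E(u\mid Y_1,\dots,Y_m)=\frac{\sum_iY_i}{m+\alpha},\qquad
 \E(\widehat u-u)^2=\frac{\sigma^2}{m+\alpha}.
\]
At $t=0$ the assignments are independent of the outcomes. Moreover, $\E(Y_i-\widehat u)^2=\sigma^2-\E(\widehat u-u)^2$ by orthogonality of the posterior mean. Therefore
\[
 J_m(0)=v\sigma^2\Bigl(m-\frac m{m+\alpha}\Bigr).
\]

In our two problems, $m=M$ or $m\sim\mathrm{Bin}(n,M/n)$. In both, $\E m=M$, $\E m^2\le M^2+M$ and
\[
 \E\frac m{m+\alpha}\ge\frac M{M+\alpha+1}.
\]
In the binomial case the left side equals $M\E(m'+1+\alpha)^{-1}$ with $m'\sim\mathrm{Bin}(n-1,M/n)$, and Jensen's inequality applies.

The cell labels and assignments have a law free of $t$, and the cells are independent given the labels and $t$. Continuity and uniform integrability give $\E J_m(t)=\E J_m(0)+o(1)$ uniformly over $t\in[0,\ell]$. The total information is therefore at most
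\[
 rv\sigma^2M\,\frac{M+\alpha}{M+\alpha+1}+o(r).
\]
The van Trees inequality \citep{Gill1995} states that the Bayes mean squared error is at least the reciprocal of the sum of the expected data information and the prior information. Hence every estimator $\widehat t$ satisfies
\begin{equation}\label{eq:vt}
 \E(\widehat t-t)^2\ge\frac{1+(M+\alpha)^{-1}-o(1)}{v\sigma^2Mr}.
\end{equation}

\medskip\noindent\emph{Step 3: finite populations.}
For $y,y'\in\{-1,1\}$, we have $\operatorname{sign}(y-y')=(y-y')/2$. Summing over pairs gives
\[
 n\tau_n=\gamma\Delta,\qquad\Delta=\sum_i\{Y_i(1)-Y_i(0)\},\qquad
 \gamma=1-\frac{N-1}{2(n-1)}\in[1/2,1].
\]
Given $t$, the $r$ cell totals in $\Delta$ are independent, lie in $[0,2M]$ and have mean $Mt\sigma^2$. Thus $\E(\Delta-N\sigma^2t)^2\le2rM^2\ell=o(r)$. For an estimator $T$, apply \eqref{eq:vt} to $\widehat t=nT/(\gamma N\sigma^2)$. The triangle inequality in $L^2$ gives
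\begin{equation}\label{eq:fp}
 n^2\E(T-\tau_n)^2\ge\frac{\gamma^2\sigma^2r}v\Bigl(M+\frac M{M+\alpha}\Bigr)-o(r).
\end{equation}

We next compute the benchmark. For a patient outside the reference group,
\[
 a_i=\gamma Y_i(1)-\frac{\sum_{k\ne i}Y_k(0)}{2(n-1)},\qquad
 b_i=-\gamma Y_i(0)+\frac{\sum_{k\ne i}Y_k(1)}{2(n-1)}.
\]
So $\mu_i$ equals $\gamma\{Y_i(1)/\pi+Y_i(0)/(1-\pi)\}$, plus a term common to all such patients, plus $O(1/n)$. In the reference group $\mu_i$ is constant. The matrix $H$ averages within each cell and within the reference group.

Let $Y_i^*$ be the common value that the two potential outcomes would take with the same $u_k,\zeta_i$ and $t=0$. Then $\E\{Y_i(z)-Y_i^*\}^2\le2\ell$, so
\[
 \E\,|(I-H)(\mu-\gamma Y^*/v)|^2=o(r).
\]
Given $u_k$, the $Y_i^*$ in cell $k$ are independent with variance $1-u_k^2$. Hence $\E|(I-H)Y^*|^2=r(M-1)\sigma^2$, and
\[
 n\E V_n=\gamma^2\sigma^2r(M-1)/v+o(r).
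\]
Subtracting this from \eqref{eq:fp} gives
\begin{equation}\label{eq:Rfp}
 nR^{\mathrm{fp}}(n,p)\ge\frac{\gamma^2\sigma^2r}v\Bigl(1+\frac M{M+\alpha}\Bigr)-o(r).
\end{equation}

\medskip\noindent\emph{Step 4: superpopulations.}
Here $(t,u_1,\dots,u_r)$ indexes the law $P$. Put $q=N/n$, and now let $\gamma=1-q/2\in[1/2,1]$. With $\bar s=r^{-1}\sum_k(1-u_k^2)$, we have $\tau=q\gamma t\bar s$ and $\E(t\bar s-t\sigma^2)^2\le\ell^2/r$. Applying \eqref{eq:vt} to $\widehat t=T/(q\gamma\sigma^2)$ gives
\[
 n\E(T-\tau)^2\ge\frac{q\gamma^2\sigma^2}v\Bigl(1+\frac1{M+\alpha}\Bigr)-o(q).
\]
The linear model is saturated, so \eqref{eq:eff} gives
\[
 \Vlin=\Veff=\frac{\E\var(a\mid X)}\pi+\frac{\E\var(b\mid X)}{1-\pi}+\var(\bar a+\bar b).
\]
On $\{-1,1\}$, the functions $a(y)$ and $b(y)$ equal $\gamma y$ and $-\gamma y$ up to additive constants. In cell $k$, both conditional variances are therefore $\gamma^2(1-u_k^2)+O(\ell)$. In the reference group they vanish.

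Also, $\bar a+\bar b$ equals $\gamma t(1-u_k^2)+qt\bar s/2$ in cell $k$ and $qt\bar s$ in the reference group. Its variance is thus $O(q\ell^2)$. Averaging over the prior gives $\E\Vlin=q\gamma^2\sigma^2/v+o(q)$. Since $nq=Mr$,
\begin{equation}\label{eq:Rsp}
 nR^{\mathrm{sp}}(n,p)\ge\frac{\gamma^2\sigma^2r}v\cdot\frac M{M+\alpha}-o(r).
\end{equation}

\medskip\noindent\emph{Step 5: choice of constants.}
For (a), take $M=\alpha=1$ and $r=\min(p,n)$ in \eqref{eq:Rfp} and \eqref{eq:Rsp}, and use $\gamma^2\ge1/4$ and $\sigma^2=1/2$. The last assertion of (a) follows from this bound, Theorem \ref{thm:upper} and $R\ge0$.

For (b), take $r=p$, so that $\gamma\to1$ for fixed $M$. After passing to the limit in $n$ and $p$, let $M\to\infty$ and then $\alpha\to\infty$. At $\pi=1/2$ we have $2/v=2\kappa=8$. \qed

\section{Proof of Theorem \ref{thm:safe}}

We use the following form of hypercontractivity \citep[Chapter 10]{ODonnell2014}: every multilinear polynomial $F$ of degree at most three in $\xi_1,\dots,\xi_n$ satisfies
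\begin{equation}\label{eq:hyper}
 \E F^4\le C(\E F^2)^2 .
\end{equation}
Until the last paragraph we condition on $\mF$, and $\|\cdot\|_2$ denotes the conditional $L^2$ norm. Write $\widehat\tau_\lambda=\widehat\tau_{A^\lambda}=\widehat\tau_0+\lambda(\widehat\tau_1-\widehat\tau_0)$ and $Q(\lambda)=n\var(\widehat\tau_\lambda)$.

Fix $\lambda$ and put $A=A^\lambda$, so that $\|A\|\le1$. Let $\widetilde Q(\lambda)$ be $\widehat Q(\lambda)$ with $W$ in place of $\widehat W$. The $W_i$ are independent and bounded, with mean $\mu_i$ and variance $v\delta_i^2$, and $\E(\xi_iW_i/v)=\delta_i$. Consequently,
\[
 \E\widetilde Q(\lambda)=\frac vn\Bigl\{|\mu-A\mu|^2+v|\delta|^2
 +v\sum_{i\ne j}(A_{ij}^2\delta_j^2+A_{ij}A_{ji}\delta_i\delta_j)\Bigr\}
 =Q(\lambda)+c_n+O(n^{-1/2}),
\]
by Lemma \ref{lem:var}, where $c_n=v^2|\delta|^2/n$ does not depend on $\lambda$.

The two quadratic forms in $\widetilde Q$ have matrices $(I-A)^\top(I-A)$ and $(A_{ij}A_{ji})$. The first has operator norm at most $4$. The second is symmetric with absolute row sums at most $1$, so its operator norm is at most $1$. A quadratic form with bounded operator norm in $n$ independent bounded variables has variance $O(n)$. Hence $\var\{\widetilde Q(\lambda)\}\le C/n$.

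Given $Z_j$, the score $\widehat W_j$ is an average of $n-1$ independent bounded terms and has conditional mean $W_j$. Therefore $\E|\widehat W-W|^2\le C$. Both vectors have length at most $C\sqrt n$, so $\|\widehat Q(\lambda)-\widetilde Q(\lambda)\|_2\le Cn^{-1/2}$.

A quadratic polynomial on $[0,1]$ is bounded by a constant times its largest absolute value at $0$, $1/2$ and $1$. Combining the above estimates gives
\[
 \|\Lambda\|_2\le Cn^{-1/2},\qquad
 \Lambda=\sup_{\lambda\in[0,1]}|\widehat Q(\lambda)-Q(\lambda)-c_n| .
\]
Let $\lambda^*$ be the smallest minimizer of $Q$ on $[0,1]$, and let $Q_2=n\var(\widehat\tau_1-\widehat\tau_0)$ be the leading coefficient of $Q$. The optimality of $\lambda^*$ and of $\widehat\lambda$ gives
\[
 Q_2(\widehat\lambda-\lambda^*)^2\le Q(\widehat\lambda)-Q(\lambda^*)\le2\Lambda .
\]
If $Q_2=0$, then $\sg=\widehat\tau_{\lambda^*}$. Otherwise, the Cauchy--Schwarz inequality and \eqref{eq:hyper} yield
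\begin{equation}\label{eq:close}
 n\E(\sg-\widehat\tau_{\lambda^*})^2
 \le2\|\Lambda\|_2\,\bigl\|n(\widehat\tau_1-\widehat\tau_0)^2/Q_2\bigr\|_2\le Cn^{-1/2}.
\end{equation}
Now $Q(\lambda^*)\le\min\{Q(0),Q(1)\}\le C$. Apply Theorem \ref{thm:upper}(a) to the intercept-only model and to the full model. The triangle inequality then proves the first assertion.

For the second assertion we no longer condition on $\mF$. Since $\lambda^*$ is a function of $\mF$,
\[
 n\E(\widehat\tau_{\lambda^*}-\tau)^2=\E Q(\lambda^*)+n\var(\tau_n)
 \le\min\{n\var(\widehat\tau_0),n\var(\widehat\tau_1)\}.
\]
Theorem \ref{thm:upper}(b), the average of \eqref{eq:close} over $\mF$ and the triangle inequality complete the proof. \qed

\section{Proof of Theorem \ref{thm:ci}}

The block estimators are independent and identically distributed with mean $\tau$. By Theorem \ref{thm:upper}(b),
\[
 \Veff\le m\var(\widehat\tau_{(1)})\le\Vlin+C(p+1)/m .
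\]
The variance bound follows because $n/(Km)\le1+1/m$ and $\Vlin\le C$.

Let $\tau_m$ be the finite-population estimand of the first block. Given the finite population, $\widehat\tau_{(1)}-\tau_m$ is a centered polynomial of degree at most three, with variance at most $C/m$ by Theorem \ref{thm:upper}(a). By \eqref{eq:hyper}, its fourth moment is at most $C/m^2$. Replacing one patient changes $\tau_m$ by at most $4/m$, so the bounded differences inequality gives $\E(\tau_m-\tau)^4\le C/m^2$. Hence
\[
 \frac{\E|\widehat\tau_{(1)}-\tau|^3}{\var(\widehat\tau_{(1)})^{3/2}}\le\frac C{\Veff^{3/2}} .
\]
\citet{Bentkus1996} proved that the Kolmogorov distance between $\Phi$ and the law of Student's statistic for $K$ independent and identically distributed variables is at most an absolute constant times $K^{-1/2}$ times their standardized third absolute moment. This gives the result. \qed

\end{document}
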